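# A short proof of condensate growth for the finite-temperature wave kinetic equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Staffilani and Tran state that radial solutions of $\partial_t f=C_{12}[f]+C_{22}[f]+C_{31}[f]$ exist globally and form a Dirac mass at zero frequency if the initial mass of $[0,r]$ is at least $Cr^\gamma$. We give a short, self-contained proof based on one family of test functions and a Riccati inequality. It raises the threshold on $\gamma$ for immediate condensation from at most $1/40$ to $1/2$, and it gives a growth rate.

The weight in $C_{22}$ has an exponent $\mu\ge0$. We prove existence for every $\mu$. We prove condensation for $\mu=0$, for a dispersion-dependent range of $\mu>0$, and, for every $\mu$, for the symmetrized weight that the original proof actually estimates. We do not prove condensation for the remaining weights. For these the original proof has a gap, and we give a counterexample to its key inequality.

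## 1. Setting and results

### 1.1 The equation

Write $x=\omega$ for the frequency and $k(x)$ for the inverse of the dispersion relation. Put $\Theta=k/\omega'(k)$ and $A=k\Theta$, and set $A=0$ on $(-\infty,0]$. From Assumptions A and B of [ST] we use only the following:

- $\Theta$ is continuous and nondecreasing, and $\Theta(x)\asymp x^\varrho$ with $\varrho\ge0$.
- $A(x)\le Cx^\theta$ with $0<\theta\le1$.
- $c_{12},c_{22}>0$ and $c_{31}\ge0$.

Since $kk'=\Theta$ and $k(0)=0$,
$$
k(x)^2=2\int_0^x\Theta\le 2x\Theta(x),\qquad k(x)\asymp x^\delta,\quad \delta=\tfrac{1+\varrho}{2}. \tag{1}
$$
Hence $A$ is continuous and nondecreasing, $\theta=\delta+\varrho$, and $\delta\le 2/3$.

The unknown is the measure $G=fA\,dx$ on $[0,\infty)$. We use the radial weak form of [ST, §5]. With $w=x+y-z$, set
$$
\begin{aligned}
q_{12}={}&A(x+y)[\phi(x+y)-\phi(x)-\phi(y)]-2A(x-y)[\phi(x)-\phi(x-y)-\phi(y)],\\[2pt]
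q_{31}={}&A(x+y+z)[\phi(x+y+z)-\phi(x)-\phi(y)-\phi(z)]\\
&-3A(x-y-z)[\phi(x)-\phi(x-y-z)-\phi(y)-\phi(z)],\\[2pt]
q_{22}={}&V(x,y,z)\,\Theta(w)\,\frac{\min\{k(x),k(y),k(z),k(w)\}}{k(x)k(y)k(z)}\,[\phi(z)+\phi(w)-\phi(x)-\phi(y)].
\end{aligned}
$$

Throughout, $a\le b\le c$ is the increasing rearrangement of $x,y,z$, and $u=b-a$. The fraction in $q_{22}$ equals
$$
\frac{\min\{1,\,k(w)/k(a)\}}{k(b)k(c)},
$$
where the minimum is $1$ if $a=0$. We set $q_{22}=0$ if $w\le0$ or $b=0$. Section 2 shows that this is the continuous extension.

The weight in [ST] is
$$
V=W_\mu(x,y,z)=\left[\frac{\max\{|x-z|,|y-z|\}}{2(x+y)}\right]^\mu,\qquad \mu\ge0 .
$$
We allow any Borel weight $V$ that is symmetric in $x,y$ and satisfies $0\le V\le1$ where $w>0$.

Let $Q_{ij}(G;\phi)$ be the integral of $q_{ij}$ against $G$ in each variable, and put
$$
Q=c_{12}Q_{12}+c_{22}Q_{22}+c_{31}Q_{31}.
$$
A *solution* is a narrowly continuous family of nonnegative measures $(G_t)_{t\ge0}$, with $\int(1+x)\,dG_t$ locally bounded, such that
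$$
\int\phi\,dG_t=\int\phi\,dG_0+\int_0^tQ(G_s;\phi)\,ds \tag{2}
$$
for all $\phi\in C_c^2([0,\infty))$ with $\phi'(0)=0$. We write $M=\int dG_0$ and $E=\int x\,dG_0$.

### 1.2 Previous results

The main theorem of [ST] concerns $V=W_\mu$. It asserts that a global solution of mass at most $M$ exists. Suppose also that $G_0(\{0\})=0$ and
$$
G_0([0,r])\ge C_0r^\gamma\qquad(0<r<r_0), \tag{3}
$$
where $C_0,r_0>0$ and $\gamma\ge0$. Put $T_0=\inf\{t:G_t(\{0\})>0\}$. The theorem then asserts:

- **(i)** $T_0=0$ if $\gamma$ is below an explicit threshold, which is at most $\frac1{20(2+\mu+\varrho)}\le\frac1{40}$.
- **(ii)** $T_0<\infty$ if $\gamma<\theta$.

The proof extends [ST2]. It uses overlapping domain decompositions, a greedy selection of subdomains, three classes of time sets and a time-dependent supersolution. I know of no other proof for this equation.

For $C_{22}$ alone with $\omega=|k|^2$, and for the bosonic Boltzmann equation, condensation goes back to Escobedo–Velázquez [EV] and Lu [L1, L2]. Later work includes Cai–Lu [CL], Escobedo–Menegaki [EM] and, for product weights, Luo–Liu [LL].

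Several ideas below come from this literature. Positivity of the cubic term on convex test functions is from [EV, L1]. Absorbing losses in an integrating factor is from [L2, CL]. Summing time-integrated estimates over geometric shells is in the spirit of [L2] and Kierkels–Velázquez [KV]. We use no result of these papers, or of [ST], without proof.

### 1.3 Results

**Theorem 1 (existence).** *Let $V$ be continuous on $\{w\ge0,\ b>0\}$, for example $V=W_\mu$ with any $\mu\ge0$. If $M,E<\infty$, there is a solution with mass at most $M$ and energy at most $E$. For every $\phi\in C_c^2([0,\infty))$, the map $t\mapsto\int\phi\,dG_t$ is $C^1$.*

For condensation we need two properties of the weight:

- **(V1)** There is $v_0>0$ such that $V(b,c,a)\ge v_0$ whenever $a\le r/4$ and $3r/4<b\le c\le r$ for some $r>0$.
- **(V2)** $V(b,c,a)\,\Theta(c+u)\ge V(a,c,b)\,\Theta(c-u)$ whenever $0<u<c$.

**Theorem 2 (condensation).** *Assume (V1) and (V2), and let $G$ be any solution satisfying (3).*

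*(a) If $\gamma<1/2$, then $G_t(\{0\})>0$ for every $t>0$. Moreover, there is $\kappa>0$ such that, for all small $t>0$,*
$$
G_t(\{0\})\ge\kappa\,t^{\gamma/(1-2\gamma)}.
$$

*(b) If $\gamma=1/2$, or if $\omega$ is convex and $\gamma<(1+\theta)/2$, then $G_t(\{0\})>0$ for all large $t$.*

The range of $\gamma$ in (a) contains that in (i). Since $\theta\le(1+\theta)/2$, the range in (b) contains that in (ii). Section 5.1 verifies (V1) and (V2) in these cases:

1. $V=W_0$, for every admissible dispersion relation.
2. $V=W_\mu$, if $x^{-\mu/3}\Theta(x)$ is nondecreasing. For $\omega=|k|^p$ with $3/2\le p\le2$, this means $\mu\le6/p-3$.
3. The symmetrization of $W_\mu$ in $(x,y,z)$, for every $\mu\ge0$. This is the weight to which the condensation estimates of [ST] apply.

**What is new.** Section 3 replaces the multiscale argument of [ST, §§4, 6–10]. The larger ranges of $\gamma$ and the growth rate are new for this equation. So is the control of the $C_{31}$ losses by the mass dissipated through $C_{12}$.

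**Where we fall short of the printed statement.**

- For $W_\mu$ with $\mu>0$ outside case 2, we do not prove (i) or (ii). The argument of [ST] does not prove them either (Section 5.2). To my knowledge they remain open.
- For $\gamma>1/2$, our proof of (ii) assumes that $\omega$ is convex. This hypothesis is not listed in [ST], but their radial formula for $C_{22}$ is valid only for convex $\omega$ (Section 5.3).
- We read the $C^1$ regularity in time required in [ST] in the weak sense of Theorem 1. It cannot hold in total variation norm: for $\mu=0$, $\gamma<1/3$ and $G_0(\{0\})=0$, Theorem 2(a) gives $\|G_t-G_0\|/t\to\infty$ as $t\downarrow0$.

## 2. Elementary bounds

Since $A(x)\le C(1+x)$,
$$
|q_{12}|\le C\|\phi\|_\infty(1+x+y),\qquad |q_{31}|\le C\|\phi\|_\infty(1+x+y+z). \tag{4}
$$

Let $w>0$ and $b>0$. The numbers $|x-z|$ and $|y-z|$ are at most $c$, and the smaller one is at most $b$. (If $z=c$, use $c-b<a$.) Since $w-y=x-z$ and $w-x=y-z$, the absolute value of the bracket in $q_{22}$ is at most $2b\operatorname{Lip}(\phi|_{[0,2c]})$. For $\phi\in C^2$ it is also at most $bc\|\phi''\|_\infty$.

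By (1), the coefficient of this bracket is at most $\Theta(2c)/(k(b)k(c))\le Cb^{-\delta}c^{\delta-1}$. Therefore
$$
|q_{22}|\le C\,(b/c)^{1-\delta}\operatorname{Lip}(\phi|_{[0,2c]}),\qquad |q_{22}|\le Cc\,\|\phi''\|_\infty. \tag{5}
$$

**Continuity.** Suppose $V$ is as in Theorem 1, and $\phi$ is Lipschitz and is $C^1$ near $0$. Then $q_{22}$ is continuous on $[0,\infty)^3$. There are three kinds of point to check:

- At $a=w=0<b$, the coefficient is locally bounded and the bracket vanishes.
- At $b=0<c$, use (5).
- At the origin, apply (5) to $\phi(x)-\phi'(0)x$, which has the same $q_{22}$.

**Lipschitz test functions.** Every bounded Lipschitz $\phi$ is a pointwise limit of admissible test functions with uniformly bounded supremum norms and Lipschitz constants. To see this, make $\phi$ constant near $0$, mollify, and cut off at infinity. By (4), (5) and dominated convergence, (2) holds for every bounded Lipschitz $\phi$.

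**Mass.** Take $\phi=1$. Then $q_{22}=0$, and the symmetrization of $q_{31}$ is $2A(c-a-b)-2A(a+b+c)\le0$. Also $Q_{12}(G;1)=-D(G)$, where
$$
D(G)=\iint[A(x+y)-A(|x-y|)]\,dG(x)\,dG(y)\ge0.
$$
Thus $Q(G;1)\le-c_{12}D(G)$, and every solution satisfies
$$
\int dG_t+c_{12}\int_0^tD(G_s)\,ds\le M. \tag{6}
$$

## 3. Proof of Theorem 2

Put $\phi_r(x)=(1-x/r)_+$ and $I_r=(3r/4,r]$.

### Step 1. The gain from $C_{22}$

We claim that
$$
Q_{22}(G;\phi_r)\ge\frac{v_0}{8r}\,G([0,r/4])\,G(I_r)^2. \tag{7}
$$

Write $\phi=\phi_r$. By symmetry, $Q_{22}$ is the integral of $S/3$, where
$$
S=q_{22}(b,c,a)+q_{22}(a,c,b)+q_{22}(a,b,c).
$$
If $b=0$, then $S=0$, so assume $b>0$. The third term is nonnegative because $\phi$ is convex. The first two terms are
$$
\frac{V(b,c,a)\Theta(c+u)}{k(b)k(c)}\,[\phi(a)+\phi(c+u)-\phi(b)-\phi(c)]
$$
and
$$
\frac{V(a,c,b)\Theta(c-u)}{k(b)k(c)}\,[\phi(b)+\phi(c-u)-\phi(a)-\phi(c)].
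$$

The last bracket is nonpositive by convexity, and it vanishes if $u\in\{0,c\}$. By (V2), we get a lower bound by replacing its coefficient with that of the first term. By (1), $\Theta(c+u)/(k(b)k(c))\ge1/(2c)$. Hence
$$
S\ge\frac{V(b,c,a)}{2c}\,[\phi(c+u)+\phi(c-u)-2\phi(c)]\ge0.
$$

If $a\le r/4$ and $b,c\in I_r$, this bracket is at least $u/r-\phi(c)\ge1/4$. So $S\ge v_0/(8r)$ on a set of triples of measure $3G([0,r/4])G(I_r)^2$. This proves (7).

### Step 2. The loss from $C_{12}$ and $C_{31}$

Let $\phi\ge0$. In $q_{12}$ and $q_{31}$, discard the nonnegative terms in which $\phi$ is evaluated at a sum or a difference. In each remaining term, rename the argument of $\phi$ as $z$. This gives
$$
c_{12}Q_{12}(G_t;\phi)+c_{31}Q_{31}(G_t;\phi)\ge-\int\lambda_t(z)\phi(z)\,dG_t(z), \tag{8}
$$
where
$$
\begin{aligned}
\lambda_t(z)={}&2c_{12}\int[A(x+z)-A(x-z)+A(z-x)]\,dG_t(x)\\
&+3c_{31}\iint[A(x+y+z)-A(|x-y|-z)+A(z-x-y)]\,dG_t(x)\,dG_t(y).
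\end{aligned}
$$

The function $\lambda_t(z)$ is nonnegative and locally bounded in $(t,z)$. It is continuous and nondecreasing in $z$. Moreover $\lambda_t(0)=3c_{31}D(G_t)$, so (6) gives
$$
\int_0^\infty\lambda_t(0)\,dt\le\Lambda-1,\qquad \Lambda:=1+\frac{3c_{31}M}{c_{12}}. \tag{9}
$$

Fix $0<R<r_0$. For $0<r\le R$, put
$$
H_t=\exp\Big(\int_0^t\lambda_s(R)\,ds\Big)\,G_t,\qquad N_r(t)=\int\phi_r\,dH_t .
$$
By (7) and (8), each $N_r$ is nondecreasing in $t$. So is $H_t(\{0\})=\lim_{r\downarrow0}N_r(t)$. In particular, a condensate never disappears once it has formed.

### Step 3. A Riccati inequality

**Lemma 3.** *Let $\gamma<1$. There are $C_*,c_*>0$, independent of $R$, with the following property. If*
$$
T=C_*R^{1-2\gamma}\qquad\text{and}\qquad\int_0^T\lambda_t(R)\,dt\le\Lambda, \tag{10}
$$
*then $G_T(\{0\})\ge c_*R^\gamma$.*

*Proof.* Put $\beta=C_0/4$. Monotonicity and (3) give
$$
H_t([0,r])\ge N_r(t)\ge N_r(0)\ge\tfrac12G_0([0,r/2])\ge\beta r^\gamma. \tag{11}
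$$
Insert this bound, at radius $r/4$, into (7), and use (8) and (10). For almost every $t\le T$,
$$
N_r'(t)\ge\kappa_0\,r^{\gamma-1}H_t(I_r)^2,\qquad \kappa_0=\frac{c_{22}v_0\beta e^{-2\Lambda}}{32}.
$$
Since $N_r\le N_R$, integration gives
$$
\int_0^tH_s(I_r)^2\,ds\le\kappa_0^{-1}r^{1-\gamma}N_R(t).
$$
The intervals $I_r$ with $r=(3/4)^jR$, $j\ge0$, partition $(0,R]$. The triangle inequality in $L^2(0,t)$ therefore yields
$$
\int_0^tH_s((0,R])^2\,ds\le C_1R^{1-\gamma}N_R(t),\qquad C_1=\frac{\kappa_0^{-1}}{\big(1-(3/4)^{(1-\gamma)/2}\big)^{2}}. \tag{12}
$$

Take $C_*=9C_1/\beta$, and suppose that $H_T(\{0\})\le\beta R^\gamma/2$. By (11), $H_s(\{0\})\le N_R(s)/2$ for $s\le T$. Hence $N_R(s)\le2H_s((0,R])$.

Put $Y(t)=\int_0^tN_R(s)^2\,ds$ and $B=4C_1R^{1-\gamma}$. Then (12) gives $Y\le BN_R$, that is,
$$
Y'\ge Y^2/B^2 .
$$
Integrate $(-1/Y)'\ge B^{-2}$ over $[T/2,T]$ and use (11):
$$
\frac{T}{2B^2}\le\frac1{Y(T/2)}\le\frac{2}{T\beta^2R^{2\gamma}}.
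$$
Thus $T\le(8C_1/\beta)R^{1-2\gamma}$, contradicting the choice of $C_*$. The lemma follows with $c_*=\beta e^{-\Lambda}/2$. ∎

### Step 4. Conclusion

It remains to check the inequality in (10) for small $R$.

*Suppose $\gamma\le1/2$.* Then $T\le C_*$ for $R\le1$. By dominated convergence and (9),
$$
\lim_{R\downarrow0}\int_0^{C_*}\lambda_t(R)\,dt\le\Lambda-1 .
$$
So Lemma 3 applies for all small $R$. If $\gamma<1/2$, take $R=(t/C_*)^{1/(1-2\gamma)}$ to get the bound in (a) for all small $t>0$. If $\gamma=1/2$, there is a condensate at time $C_*$. In both cases it persists, by Step 2.

*Suppose $\omega$ is convex and $\gamma<(1+\theta)/2$.* Then $k$ is concave, so $A=k^2k'$ satisfies $A(x+h)\le(1+h/x)^2A(x)$ for $x,h>0$. For $h\le x$ this gives
$$
A(x+h)-A(x)\le3hA(x)/x\le Ch^\theta.
$$
For $x<h$, including negative $x$, we have $A(x+h)\le A(2h)\le Ch^\theta$. Thus $A$ is $\theta$-Hölder on $\mathbb R$.

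By the mass bound (6), $\lambda_t(R)\le\lambda_t(0)+CR^\theta$ uniformly in $t$. Hence
$$
\int_0^T\lambda_t(R)\,dt\le\Lambda-1+CC_*R^{1+\theta-2\gamma}\le\Lambda
$$
for small $R$. Lemma 3 and persistence give (b). ∎

## 4. Proof of Theorem 1

**A finite system.** Let $L_n=\{j/n:1\le j\le n^2\}$. Define $G_0^n$ by placing the mass $G_0([(j-1)/n,j/n))$ at $j/n\in L_n$. For $G^n=\sum_{p\in L_n}g_p\delta_p$, solve the polynomial system
$$
g_p'=Q(G^n;\mathbf 1_{\{p\}}),\qquad p\in L_n .
$$
Each negative term of $q_{12},q_{22},q_{31}$ evaluates $\phi$ at an integration variable. So each negative term of $g_p'$ contains the factor $g_p$, and the system preserves nonnegativity.

Every new frequency with a nonzero coefficient is a positive multiple of $1/n$, and its term has a positive sign. Therefore
$$
\frac d{dt}\int\phi\,dG_t^n\le Q(G_t^n;\phi)\qquad\text{for }\phi\ge0. \tag{13}
$$
Equality holds, for $\phi$ of any sign, if $\phi$ vanishes on $(n,\infty)$.

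We have $Q(G^n;1)\le0$ and $Q(G^n;x)=0$. So the mass stays at most $M$ and the energy at most $E+M/n$. In particular, $G^n$ exists for all time.

**Tails.** For $K\ge1$, let $\psi(x)=x^2/(x+K)$. Then
$$
0\le\psi''\le2/K,\qquad 0\le\psi'(x)\le2x/(x+K).
$$
Since $\psi$ is convex and $\psi(0)=0$, it is superadditive. For $\phi=\psi$, the second terms of $q_{12}$ and $q_{31}$ are therefore nonpositive.

The first terms are symmetric. For $x\ge y,z$, with $z=0$ in the case of $q_{12}$, they are at most
$$
A(3x)(y+z)\psi'(3x)\le C(1+x)(y+z)\frac{x}{x+K}\le C(2+y+z)\psi(x).
$$
By (5), $|q_{22}|\le Cc/K$. Thus (13) gives
$$
\frac d{dt}\int\psi\,dG_t^n\le C\Big(\int\psi\,dG_t^n+\frac1K\Big),
$$
with $C$ independent of $n$ and $K$. By Gronwall's lemma,
$$
\frac12\int_{x\ge K}x\,dG_t^n\le\int\psi\,dG_t^n\le e^{Ct}\Big(\int\psi(x+1)\,dG_0+\frac1K\Big).
$$
The right side tends to $0$ as $K\to\infty$, by dominated convergence. So the measures $(1+x)G_t^n$ are tight, uniformly in $n$ and locally uniformly in $t$.

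**The limit.** Let $\phi\in C_c^2([0,\infty))$. For large $n$, equality holds in (13). By (4) and (5), the functions $t\mapsto\int\phi\,dG_t^n$ are then uniformly Lipschitz.

The Arzelà–Ascoli theorem, a diagonal argument and tightness give a subsequence along which $(1+x)G_t^n\to(1+x)G_t$ narrowly for every $t$. The limit is narrowly continuous in $t$.

By Section 2, each $q_{ij}$ is bounded and continuous after division by $(1+x)(1+y)$ or $(1+x)(1+y)(1+z)$. Hence $Q(G_t^n;\phi)\to Q(G_t;\phi)$ boundedly, and $Q(G_t;\phi)$ is continuous in $t$. This gives (2) and the $C^1$ property. The mass and energy bounds pass to the limit. ∎

## 5. The hypotheses

### 5.1 Weights satisfying (V1) and (V2)

We have $W_\mu\le1$ where $w>0$. In the region of (V1),
$$
W_\mu(b,c,a)=\Big[\frac{c-a}{2(b+c)}\Big]^\mu\ge8^{-\mu}.
$$

For (V2), put $s=u/c\in(0,1)$. Since $a\le c-u$, we have $c^2-a^2\ge u(2c-u)$. Also $(c-b)(b+c)\le c^2-a^2$. Therefore
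$$
\frac{W_\mu(a,c,b)}{W_\mu(b,c,a)}
=\Big[\frac{\max\{u,c-b\}(b+c)}{c^2-a^2}\Big]^\mu
\le\Big(1-\frac s2\Big)^{-\mu}
\le\Big(\frac{1+s}{1-s}\Big)^{\mu/3}.
$$
The last inequality follows by comparing logarithmic derivatives, because $3/(2-s)\le2/(1-s^2)$.

If $x^{-\mu/3}\Theta(x)$ is nondecreasing, the right side is at most $\Theta(c+u)/\Theta(c-u)$. This proves (V2) in cases 1 and 2.

Any weight symmetric in all three variables satisfies (V2), because $\Theta$ is nondecreasing. Let $\overline W_\mu$ be the average of $W_\mu\mathbf 1_{\{x+y\ge z\}}$ over the permutations of $(x,y,z)$. It satisfies (V1) with $v_0=8^{-\mu}/3$, so Theorem 2 applies for every $\mu$. The average of $\min\{W_\mu,1\}$ is also continuous on $\{b>0\}$, so both theorems apply to that symmetrization.

### 5.2 The gap in the original proof for $\mu>0$

When [ST] order the three frequencies, they keep $W_\mu$ as a common factor of the three resulting terms. This happens in §4, and again in the expressions $\mathfrak F_2$ and $\mathfrak G_2$ of §§7, 9 and 10. But $W_\mu$ is not symmetric in three variables. The expressions $\mathfrak F_2$ and $\mathfrak G_2$ equal $3c_{22}Q_{22}$ for the weight $\overline W_\mu$, not for $W_\mu$.

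Their proof then uses $Q_{22}(G;\phi)\ge0$ for convex $\phi$ supported near $0$. For the printed weight this inequality is false.

**Proposition 4.** *Let $\omega=|k|^2$, $V=W_\mu$ with $\mu>0$, and $\gamma>0$. Let $\Phi$ be Lipschitz, compactly supported and $C^1$ near $0$, with $\Phi(0)=1$. There are $r>0$ and a compactly supported, absolutely continuous finite measure $G\ge0$, satisfying a bound of the form (3), such that*
$$
Q_{22}(G;\Phi(\cdot/r))<0 .
$$

The proposition applies to $(1-x)_+$. It also applies to $(e^{(4-x)_+}-1)/(e^4-1)$, which is the test function of [ST, §9] up to a constant factor.

*Proof.* Let $g$ be the uniform probability measure on $[1,1+\varepsilon]$, with $\varepsilon<1/2$. First take $G=\delta_0+g$. For small $r$, only triples with exactly one zero entry contribute. Hence
$$
Q_{22}=\iint\frac1{2\sqrt{bc}}\left\{\Big[\frac{c}{2(b+c)}\Big]^\mu-\Big[\frac b{2c}\Big]^\mu\Big(1-\Phi\Big(\frac{c-b}r\Big)\Big)\right\}dg\,dg,
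$$
where $b\le c$ are the two variables in increasing order. As $r\to0$ and then $\varepsilon\to0$, this tends to
$$
\tfrac12\,(4^{-\mu}-2^{-\mu})<0.
$$

Fix $\varepsilon$ and $r$ for which it is negative. Replace $\delta_0$ by the probability measure $\gamma\rho^{-\gamma}x^{\gamma-1}\mathbf 1_{(0,\rho)}\,dx$. Since $q_{22}$ is bounded and continuous, the sign persists for small $\rho$. ∎

This refutes a step of the proof in [ST]. It does not refute assertions (i) and (ii) themselves.

### 5.3 Convexity of $\omega$ is implicit in the radial equation

Let $0<k_1\le k_2\le k_3\le k_4$. We have
$$
\frac{\sin(k_1s)\sin(k_2s)}s=\frac12\int_{k_2-k_1}^{k_2+k_1}\sin(ps)\,dp .
$$
Plancherel's theorem for the sine transform therefore gives
$$
\int_0^\infty\prod_{i=1}^4\sin(k_is)\,\frac{ds}{s^2}
=\frac\pi8\,\Big|[k_2-k_1,\,k_2+k_1]\cap[k_4-k_3,\,k_4+k_3]\Big|.
$$

To obtain $q_{22}$, [ST, §3] use the value $\pi k_1/4$ for this integral. That value is correct exactly when $k_4-k_3\le k_2-k_1$. For the resonant frequencies $x-h,\ x,\ x,\ x+h$, this condition says that the continuous function $k$ is midpoint concave. So their radial reduction requires $\omega$ to be convex, as is assumed explicitly in [ST2].

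## References

[ST] G. Staffilani and M.-B. Tran, *Evolution of finite temperature Bose–Einstein condensates: Some rigorous studies on condensate growth*, arXiv:2512.19525.

[ST2] G. Staffilani and M.-B. Tran, *Condensation and non-condensation times for 4-wave kinetic equations*, arXiv:2407.18533.

[CL] S. Cai and X. Lu, *The spatially homogeneous Boltzmann equation for Bose–Einstein particles: rate of strong convergence to equilibrium*, arXiv:1808.04038.

[EM] M. Escobedo and A. Menegaki, *Instability of singular equilibria of a wave kinetic equation*, arXiv:2406.05280.

[EV] M. Escobedo and J. J. L. Velázquez, *On the theory of weak turbulence for the nonlinear Schrödinger equation*, Mem. Amer. Math. Soc. 238 (2015), arXiv:1305.5746.

[KV] A. H. M. Kierkels and J. J. L. Velázquez, *On the transfer of energy towards infinity in the theory of weak turbulence for the nonlinear Schrödinger equation*, arXiv:1410.2073.

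[L1] X. Lu, *The Boltzmann equation for Bose–Einstein particles: condensation in finite time*, J. Stat. Phys. 150 (2013).

[L2] X. Lu, *The Boltzmann equation for Bose–Einstein particles: regularity and condensation*, J. Stat. Phys. 156 (2014).

[LL] S. Luo and J.-G. Liu, *Condensation and non-condensation in the quasilinear 4-wave kinetic equation*, arXiv:2610.25207.
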